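\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\coev}{coev}
\newcommand{\QCA}{\mathbf{QCA}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
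\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}

\title{A complete index for quantum cellular automata\\ on two-dimensional fusion spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify quantum cellular automata (QCA) on the 2D spin system built from an arbitrary unitary braided fusion category, modulo finite depth circuits and stacks of 1D QCA. The quotient is a finite group. A complete invariant is read off from a tower of subfactors along a line. It consists of an invertible domain wall and an invertible module over the localized fusion ring of that wall. For the anyons $PSU(2)_{p-2}$, with $p\ge5$ prime, the group is the ideal class group of $\QQ(\cos\frac{2\pi}{p})$. Thus every QCA on a plane of Fibonacci anyons is composed of generalized translations, while the same statement fails for $p=163$.
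\end{abstract}

\tableofcontents

\section{Introduction}

A quantum cellular automaton (QCA) is an automorphism of the local operators of a lattice system which enlarges supports by a bounded amount \cite{SW}. For ordinary spin systems, QCA are understood in dimensions one and two. On a chain, the GNVW index classifies them up to finite depth circuits \cite{GNVW}. In the plane nothing new happens: by a theorem of Freedman and Hastings, every QCA is a circuit composed with shifts \cite{FH}, \cite[Appendix A]{HaaC}. Kwan, Long and Haah recently proved the same for fermions \cite{KLH}. These results concern finite dimensional sites, as do ours; see \cite{JST} for the infinite dimensional theory.

The problem is richer when the local algebras are not tensor products over sites. This happens for the operators commuting with a symmetry, where QCA describe dualities, and for the boundary operators of a topological code. In 1D the basic examples are fusion spin chains. Jones and Lim \cite{JL} used half-line subfactors to extend the GNVW index to these chains, and proved that it is complete for the Fibonacci chain. They asked whether the index and the action on DHR bimodules \cite{Jon} are complete in general, and if not, what other invariants exist. The 1D theory has since been developed in \cite{JSW,MLC,BJ}. In 2D, states prepared by entanglers with a finite group symmetry are classified in \cite{BDDC}. We know of no earlier classification of QCA for a plane of non-abelian anyons.

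In this paper we solve the classification problem in the plane. The 2D counterpart of a fusion spin chain is the net $A=A(\cB,X)$ of Jones, Naaijkens and Penneys \cite{JNP}, which places an object $X$ of a unitary braided fusion category $\cB$ at each point of $\ZZ^2$. This family contains ordinary spin systems, their invariants under a finite group, the even algebra of lattice fermions, and the boundary algebras of Walker--Wang models. Already for qudits one can shift each row independently, so we work modulo the subgroup $\QCA_1(A)$ of compositions of stacks of 1D QCA (Definition \ref{stack}). It contains all circuits and shifts.

Our main structural result is that a QCA can be joined to the identity along a horizontal line, and that the interface is always a categorical spin chain (Theorem \ref{exist}). The underlying fusion category is a domain wall $\fF$ from $\cB$ to itself. The K-theory of a half-line is a module $L$ over the fusion ring of $\fF$, with $X$ inverted. We define $\ind(\alpha)$ to be the class of the pair $(\fF,L)$. It lies in a group $\Pic(\cB,X)$ of invertible pairs, which is defined from categorical data alone (Definition \ref{pic}).

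\begin{thmalpha}\label{main}
Let $\cB$ be a unitary braided fusion category, let $X\not\cong\one$ be a strong tensor generator, and let $A=A(\cB,X)$. Then $\QCA_1(A)$ is normal in $\QCA(A)$, and
$$\ind:\QCA(A)/\QCA_1(A)\longrightarrow\Pic(\cB,X)$$
is an isomorphism of finite groups. Every QCA with trivial index is a composition of two horizontal stacks, and every value of the index is attained by a periodic QCA.
\end{thmalpha}

No translation invariance is assumed. For qudits and for fermions the group is trivial, in agreement with \cite{FH,KLH}. When $\cB$ is modular, there are no nontrivial DHR bimodules \cite{JNP} and no nontrivial invertible walls, so one might expect triviality again. However, the module $L$ survives. Let $PSU(2)_k$ denote the integer spin part of $SU(2)_k$, so that $PSU(2)_3=\Fib$.

\begin{thmalpha}\label{class}
Let $p\ge5$ be prime, let $X$ be a nontrivial simple object of $PSU(2)_{p-2}$, and let $A$ be the associated 2D net. Then
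$$\QCA(A)/\QCA_1(A)\ \cong\ \mathrm{Cl}\big(\QQ(\cos\tfrac{2\pi}{p})\big).$$
For $p\le151$, and in particular for $\Fib$, every QCA is a composition of two stacks of generalized translations. For $p=163$ there is a QCA which is not a composition of circuits and stacks of 1D QCA.
\end{thmalpha}

The Fibonacci case is the 2D version of the main theorem of \cite{JL}. The case $p=163$ shows that the Freedman--Hastings theorem fails for anyons, through an arithmetic invariant that is invisible to both DHR bimodules and domain walls.

Several ideas in the proof come from earlier work. Boundary algebras, the passage from interfaces to stacks, and the swindle that produces examples are adapted from \cite{FH,FHH,HaaI}. The use of half-line subfactors follows \cite{JL}. Lemma \ref{compact} is a form of Ocneanu compactness \cite{JS,Pop}, and Proposition \ref{dhr} is the computation of DHR bimodules in \cite{Jon}. We include proofs of both because our chains are not translation invariant. Walls and their composition are treated in \cite{BJS,HBJP}. Shift equivalence and its relation to ideal classes come from symbolic dynamics \cite{Wil,BMT}.

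\section{QCA on braided fusion spin systems}

Fix a unitary braided fusion category $\cB$. An object of a semisimple category is \emph{full} if it contains every simple object. Fix $X\not\cong\one$ in $\cB$ which is \emph{strongly tensor generating}, that is, some tensor power of $X$ is full. Put
$$R:=K_0(\cB)[X^{-1}].$$
We need nets in which the object varies from site to site.

\begin{defn}
An \emph{array} is a family $Y=(Y_s)_{s\in\ZZ^2}$ of objects of $\cB$ such that:
\begin{enumerate}
\item $Y$ takes finitely many values, and each class $[Y_s]$ is invertible in $R$;
\item for some $n$, the product of the $Y_s$ over any $n\times n$ square has $X$ as a tensor factor.
\end{enumerate}
For a rectangle $\Lambda$ put $A(Y)_\Lambda:=\End(\bigotimes_{s\in\Lambda}Y_s)$. The inclusions are given by tensoring with identities, using the braiding to reorder the factors as in \cite{JNP}. We write $A(Y)$ for the union of these algebras, and $A(\cB,X)$ for the net of the constant array $X$.
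\end{defn}

We work with algebraic unions throughout. For a 2D net, $A_{\le y}$ and $A_{>y}$ are the algebras of the half-planes of heights $\le y$ and $>y$.

\begin{defn}
A $*$-isomorphism $\alpha:A\to A'$ of nets has \emph{spread at most $l$} if $\alpha$ and $\alpha^{-1}$ send the algebra of each rectangle into the algebra of its $l$-neighborhood. The automorphisms of bounded spread form the group $\QCA(A)$.
\end{defn}

All isomorphisms of nets below have bounded spread. Call an object \emph{regular} if it is full and has $X$ as a tensor factor, and call a row regular if all its objects are. After blocking large squares into single sites, every row of an array is regular. Adding a regular site has an inclusion matrix with bounded, strictly positive entries. Hence $A(Y)$ has a unique tracial state, and isomorphisms preserve it. The trace preserving conditional expectation onto a half-plane is the partial trace, so it does not enlarge supports.

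\begin{defn}\label{stack}
An isomorphism $\theta:A\to A'$ has a \emph{seam} at height $y$ if:
\begin{enumerate}
\item the rows $y,y+1$ are regular and the same in both nets, and $\theta$ is the identity on the algebra of these two rows;
\item $\theta(A_{\le y})=A'_{\le y}$ and $\theta(A_{>y})=A'_{>y}$.
\end{enumerate}
It is a \emph{horizontal stack} if, after some blocking, it has a seam within bounded distance of every height. Vertical stacks are defined in the same way. We let $\QCA_1(A)$ be the group of QCA that are finite compositions $A\to A(Y^1)\to\dots\to A(Y^n)\to A$ of stacks.
\end{defn}

\begin{ex}(Circuits.)
Block a depth one circuit so that each gate meets at most two rows, and sort the gates by their lowest row modulo $4$. The gates in one class define a horizontal stack. Thus $\QCA_1(A)$ contains all finite depth circuits.
\end{ex}

\begin{ex}\label{transl}(Generalized translations.)
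Suppose $Y$ and $Y'$ agree outside a horizontal band. Cut the band into bounded blocks in two interleaved ways. Suppose we are given unitaries identifying the product of $Y$ over the $j$th block of the first partition with $U_j\otimes W_j$, and the product of $Y'$ over the $j$th block of the second with $W_j\otimes U_{j+1}$, where $U_j,W_j\in\cB$. Regrouping the factors gives an isomorphism $A(Y)\to A(Y')$. Following \cite{JL}, we call it a \emph{generalized translation}. Doing this on a sequence of separated bands, with uniform bounds, gives a stack.
\end{ex}

\subsection{Physical motivation}

Two of the motivations given in \cite{JL} lead to these nets.
\begin{enumerate}
\item If $\cB=\mathrm{Rep}(G)$, then $A(\cB,X)$ is the algebra of $G$-invariant operators of a 2D spin system, and its QCA are dualities of symmetric Hamiltonians. General finite symmetries in this dimension are described by fusion 2-categories, and each of these is Morita equivalent to the 2-category of modules over a braided fusion category \cite{Dec}.
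\item The boundary algebra of a Walker--Wang model has the form $A(\cB,X)$ \cite{JNP}. Its QCA model the surface dynamics of a periodic drive that preserves the 3D bulk.
\end{enumerate}

\section{Categorical spin chains}\label{chains}

This section collects the 1D tools. By a \emph{finite 2-category} $\fF$ we mean the unitary 2-category of Q-systems, bimodules and intertwiners in a unitary multifusion category \cite{CHJP}. We write $\fF(M,N)$ for the category of 1-morphisms, and compose them from left to right with $\otimes$. We call $\fF$ \emph{connected} if the multifusion category is indecomposable. Then $\fF$ is the Q-system completion of $\fF(M,M)$ for any $M\ne0$. There are finitely many simple objects in $\fF$ up to equivalence \cite{ENO05}. We write $\cZ(\fF)$ for the Drinfeld center and $\beta$ for its braiding. The 2-category associated to $\cB$ is denoted $\fB$, and its trivial Q-system is denoted $\star$, so that $\fB(\star,\star)=\cB$.

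\begin{defn}
A \emph{chain} $V$ in a connected finite 2-category $\fF$ consists of nonzero objects $M_x$ and 1-morphisms $V_x\in\fF(M_{x-1},M_x)$, for $x\in\ZZ$. We require a \emph{bound} $c$ such that each $V_x$ has length at most $c$, and
$$V_{xz}:=V_{x+1}\otimes\dots\otimes V_z$$
is full whenever $z-x\ge c$. The algebra $P$ of the chain is the union of the $P_{(x,z]}:=\End(V_{xz})$. Its half-line subalgebras are denoted $P_{\le x}$ and $P_{>x}$.
\end{defn}

For given $\fF$ and $c$, there are finitely many possibilities for $(M_{x-1},V_x,M_x)$ up to equivalence. Every bound produced in this paper depends only on the bounds in the hypotheses, the arrays, and the equivalence classes of the 2-categories involved. In particular, no bound depends on a position in the plane.

\begin{lem}\label{descent}
Let $M'',M',M$ be nonzero objects of a connected $\fF$, and let $f,g\in\fF(M,N)$. Let $\eta_s:s\otimes f\to s\otimes g$ be natural in $s\in\fF(M',M)$, and let $\eta'_r:r\otimes f\to r\otimes g$ be natural in $r\in\fF(M'',M)$. If $\eta'_{w\otimes s}=1_w\otimes\eta_s$ for all $s$ and some full $w\in\fF(M'',M')$, then $\eta_s=1_s\otimes\eta_0$ for a unique $\eta_0:f\to g$.
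\end{lem}

\begin{proof}
By naturality the identity holds for all $w$. For $t\in\fF(M',M')$ we get $1_w\otimes\eta_{t\otimes s}=\eta'_{w\otimes t\otimes s}=1_{w\otimes t}\otimes\eta_s$, so $\eta_{t\otimes s}=1_t\otimes\eta_s$. Thus $\eta$ is a transformation of $\fF(M',M')$-module functors. By Morita theory these are exactly the morphisms $f\to g$.
\end{proof}

Note that if $s$ is full, a natural family is the same as one morphism $s\otimes f\to s\otimes g$ commuting with $\End(s)$.

For long intervals, the inclusion matrices of $P_{(x,z]}\subseteq P_{(x-c,z+c]}$ have entries between $1$ and a fixed constant. So $P$ has a unique tracial state. The same holds for $P_{\le x}$ after cutting by a simple summand of $M_x$. Therefore $N_x:=P_{\le x}''$ is a finite direct sum of finite factors, and every trace on $P_{\le x}$ is normal.

For $f\in\fF(M_x,M_z)$, let $H(f)$ be the $N_x$-$N_z$ bimodule obtained by completing the union of the spaces $\Hom(V_{az},V_{ax}\otimes f)$ as $a\to-\infty$. Composition gives isometries $H(f)\otimes H(g)\to H(f\otimes g)$, which are onto by fullness. So $H$ is a unitary 2-functor, and $H(V_{xz})={}_{N_x}L^2(N_z)_{N_z}$.

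\begin{lem}\label{compact}
$H$ is fully faithful on 2-morphisms. In particular, $N_x'\cap N_z=P_{(x,z]}$.
\end{lem}

\begin{proof}
By duality, it suffices to show that for $f\in\fF(M_x,M_x)$ every $N_x$-central vector $\xi\in H(f)$ comes from $\Hom(1,f)$. We may assume $M_x$ is simple. The projection $\xi_a$ of $\xi$ onto $\Hom(V_{ax},V_{ax}\otimes f)$ commutes with $\End(V_{ax})$, so it is a natural family on $\fF(M_a,M_x)$. The bounds on the inclusion matrices show that the traces of the minimal central projections of $\End(V_{ax})$ are bounded below. So the $L^2$ norm of such a family is uniformly equivalent to the largest norm of its components.

Choose $a_n\to-\infty$ so that $(M_{a_n-c},V_{a_n-c,a_n},M_{a_n})$ is equivalent to a fixed triple $(M'',w,M')$, and so that the families $\xi_{a_n}$ and $\xi_{a_n-c}$ converge to some $\eta$ and $\eta'$. Since $\|\xi_a-\xi_{a-c}\|_2\to0$, we have $\eta'_{w\otimes s}=1_w\otimes\eta_s$. By Lemma \ref{descent}, $\eta=1\otimes\eta_0$. Hence $\xi=\lim\xi_{a_n}=1\otimes\eta_0$.
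\end{proof}

We drop $H$ from the notation. By the lemma and its mirror image, $P_{\le x}$ and $P_{>x}$ are each other's commutants in $P$. Taking a partial trace shows that $P_{>x}\cap P_{\le z}=P_{(x,z]}$.

\begin{defn}
A \emph{shift equivalence} of lag $2l$ between chains $V,V'$ in $\fF$ consists of 1-morphisms $U_j\in\fF(M_{2jl},M'_{(2j+1)l})$ and $W_j\in\fF(M'_{(2j+1)l},M_{(2j+2)l})$, with unitaries
$$U_j\otimes W_j\cong V_{2jl,(2j+2)l},\qquad W_j\otimes U_{j+1}\cong V'_{(2j+1)l,(2j+3)l}.$$
Regrouping the factors induces an isomorphism $P\to P'$ of bounded spread.
\end{defn}

\begin{prop}\label{rigid}
Let $V,V'$ be chains in $\fF,\fF'$. Every isomorphism $P\to P'$ of spread at most $l$, where $l\ge1$, is induced by a unitary equivalence $\fF\simeq\fF'$ and a shift equivalence of lag $2l$.
\end{prop}

\begin{proof}
Identify $P$ with $P'$. We obtain a tower of finite index inclusions
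$$\dots\subseteq N_{2jl}\subseteq N'_{(2j+1)l}\subseteq N_{(2j+2)l}\subseteq\cdots.$$
Let $U_j,W_j$ be the $L^2$ bimodules of the two displayed inclusions. They satisfy the identities of a shift equivalence. Let $\mathfrak G$ be the 2-category of bimodules generated by them and their duals.

Consider a word in the generators that begins and ends at unprimed algebras. Since $1\subseteq W_j\otimes\overline W_j$, we may enlarge it by inserting $W_j\otimes\overline W_j$ at each visit to a primed algebra. The new word is a product of terms $U_j\otimes W_j$, their duals, and terms
$$\overline W_j\otimes W_j\subseteq\overline{(U_j\otimes W_j)}\otimes(U_j\otimes W_j).$$
All of these lie in $\fF$. So $\mathfrak G$ agrees with $\fF$ on the unprimed algebras, and likewise with $\fF'$ on the primed ones. Hence both $\fF$ and $\fF'$ are equivalent to the completion of $\mathfrak G$. The induced isomorphism is the given one, because by Lemma \ref{compact} the local algebras of both chains are relative commutants in the tower.
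\end{proof}

For $Z\in\cZ(\fF)$, let $P^Z$ be the union of the spaces $\Hom(V_{xz},V_{xz}\otimes Z)$, where the half-braiding is used to enlarge $z$. This is a $P$-bimodule with inner product $\langle\xi,\eta\rangle=\xi^*\eta$. The product $\xi\eta:=(\xi\otimes1)\circ\eta$ identifies $P^Z\otimes_PP^{Z'}$ with $P^{Z\otimes Z'}$. Naturality of the half-braiding gives
\begin{equation}\label{braid}
\beta_{Z,Z'}(\xi\eta)=\eta\xi\qquad\text{if $\xi$ is supported to the left of $\eta$.}
\end{equation}

A \emph{basis} of a bimodule with a right inner product is a finite family with $\sum_j\xi_j\langle\xi_j,\cdot\rangle=\id$. As in \cite{Jon}, the bimodule is \emph{localizable} if for some $c$ and every $x$ it has a basis $(\xi^x_j)$ commuting with $P_{\le x-c}$ and $P_{>x+c}$. If $V_{xz}$ is full, then $P^Z$ has a basis in $\Hom(V_{xz},V_{xz}\otimes Z)$, so it is localizable. Expanding in this basis shows that a vector commuting with $P_{\le x}$ and $P_{>z}$ lies in that space.

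\begin{prop}\label{dhr}
The functor $Z\mapsto P^Z$ is a unitary tensor equivalence from $\cZ(\fF)$ to the localizable bimodules.
\end{prop}

\begin{proof}
By Lemma \ref{compact}, a central vector of $P^Z$ is given by morphisms $1_{M_z}\to Z_{M_z}$ for all large $z$. They are compatible with the half-braidings on the full 1-morphisms $V_{zz'}$, so they define a morphism in $\cZ(\fF)$. By duality, the functor is fully faithful.

Let $K$ be localizable, with $c$ at least the bound of $V$. Let $K_y$ be the $L^2$ completion of $\spn\xi^x_jP_{\le y}$, for $x\le y-c$. If $p\in P_{\le y}$ and $x,x'\le y-c$, then $\langle\xi^x_i,p\xi^{x'}_j\rangle$ commutes with $P_{>y}$, so it lies in $P_{\le y}$. Thus $K_y$ is an $N_y$-bimodule independent of $x$. For $z\ge y+2c$, the bimodule $K_z$ has a basis commuting with $N_y$, so $V_{yz}\otimes K_z$ is contained in a finite multiple of $V_{yz}$. Hence $K_z\subseteq\overline V_{yz}\otimes V_{yz}\otimes K_z$ lies in $\fF$.

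Multiplication $\xi\otimes n\mapsto\xi n$ defines unitaries $\sigma:K_y\otimes V_{yz}\to V_{yz}\otimes K_z$, compatible with concatenation of intervals. They commute with $P_{(y,z]}$, because the $\xi^x_j$ with $x\le y-c$ do. For $z-y\ge c$ they therefore give unitaries $\sigma_s:K_y\otimes s\to s\otimes K_z$ that are natural and multiplicative in $s\in\fF(M_y,M_z)$.

Now let $t\in\fF(M_y,M_{y'})$ with $y,y'$ arbitrary. For $x$ far to the left and $s\in\fF(M_x,M_y)$, put
$$\eta_s:=\sigma_{s\otimes t}(\sigma_s^*\otimes1_t):s\otimes K_y\otimes t\to s\otimes t\otimes K_{y'}.$$
Multiplicativity gives $\eta_{w\otimes s}=1_w\otimes\eta_s$ for $w=V_{x-c,x}$. By Lemma \ref{descent}, $\eta_s=1_s\otimes\sigma_t$ for a unique $\sigma_t$. By uniqueness the $\sigma_t$ are natural, multiplicative and extend the previous ones. So they define $Z\in\cZ(\fF)$ with $Z_{M_y}=K_y$.

Finally, expanding in a basis shows that $K$ is the union, over $a$ and $y$, of the $N_a$-central vectors of $K_y$. By Lemma \ref{compact} these form $\Hom(V_{ay},V_{ay}\otimes Z)$. Thus $K\cong P^Z$.
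\end{proof}

\section{The wall of a QCA}

\subsection{Nets with walls}

\begin{defn}
A \emph{wall category} is a finite 2-category $\fF$ with unitary braided functors
$$\cB\to\cZ(\fF),\ b\mapsto b_+,\qquad \cB^{\mathrm{rev}}\to\cZ(\fF),\ b\mapsto b_-,$$
whose images centralize each other. An equivalence of wall categories is a unitary equivalence together with unitary monoidal isomorphisms matching these functors. A \emph{wall} is a chain in a connected wall category.
\end{defn}

We think of $b_+$ and $b_-$ as the anyon $b$ brought to the wall from above and from below. The braiding of $\cB$ and its inverse make $\fB$ a wall category.

Wall categories are composed by the relative tensor product \cite{BJS,HBJP}, which we denote by $\fF\odot\fF'$, with $\fF$ below $\fF'$. Explicitly, $\mathsf A=\bigoplus_{b\in\Irr\cB}b_+\boxtimes\bar b_-$ is a commutative Q-system in $\cZ(\fF)\boxtimes\cZ(\fF')$, and $\fF\odot\fF'$ is the completion of the 2-category of free $\mathsf A$-modules $f\odot f'$. Thus
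\begin{equation}\label{hom}
\Hom(f\odot f',g\odot g')=\bigoplus_{b\in\Irr\cB}\Hom(f,g\otimes b_+)\otimes\Hom(f',g'\otimes\bar b_-).
\end{equation}
The product is a wall category, with $b_-$ coming from $\fF$ and $b_+$ from $\fF'$. It is associative with unit $\fB$, and $(f\otimes b_+)\odot f'\cong f\odot(f'\otimes b_-)$. If $f$ and $f'$ are full, so is $f\odot f'$.

A \emph{layered net} $D$ has two kinds of rows: sequences of objects of $\cB$, and walls. The algebra of a rectangle is the endomorphism algebra of the $\odot$-product of its rows. Without walls, this is the net $A(Y)$. We say that a wall \emph{replaces} a band if it occupies one row of the band and the other rows carry $\one$. Seams are defined as before.

We may absorb a bounded number of adjacent ordinary rows into a wall. This tensors $V_x$ with objects $(Y_s)_\pm$ and changes the net only by bounded spread. We call it \emph{padding}.

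Let $D^b_{\le y}$ be the union of the spaces $\Hom(U,U\otimes b_+)$, where $U$ is the 1-morphism of a rectangle with top row $y$. Define $D^b_{>y}$ similarly with $b_-$. These are unitary tensor functors from $\cB$ to bimodules over the two half-planes. By \eqref{hom},
\begin{equation}\label{cut}
D=\bigoplus_{b\in\Irr\cB}D^b_{\le y}\otimes D^{\bar b}_{>y},
\end{equation}
with product and involution given by the Q-system structure of $\mathsf A$. The same formula holds for each rectangle that crosses the line. We record three consequences. They also hold upside down and, for nets without walls, across vertical lines.

\begin{itemize}
\item[(C1)] Isomorphisms of the two half-plane algebras extend to $D$, provided they are covered by unitary monoidal isomorphisms of the two functors.
\item[(C2)] If row $y$ is regular and $s$ is a site in it, choose $\xi_j:Y_s\to Y_s\otimes b$ with $\sum\xi_j\xi_j^*=1$. This is a basis of $D^b_{\le y}$, and it commutes with the algebra of every rectangle of the half-plane that misses $s$. If row $y+1$ is regular too, then $D$ has a basis over $D_{\le y}\otimes D_{>y}$ supported on any two vertically adjacent sites across the line.
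\item[(C3)] If all rows above $y$ are regular, the commutant of $D_{>y}$ is $D_{\le y}$. Indeed, a central vector of $D^b_{>y}$ is supported in a vertical half-strip, and Lemma \ref{descent} applied to that strip shows that it comes from $\Hom(\one,b)$.
\end{itemize}

By (C3), an isomorphism which is the identity on a regular half-plane has a seam at every pair of adjacent rows in that half-plane.

\begin{lem}\label{paste}
If $\theta:D\to D'$ has a seam at $y$, then its restrictions to the two half-planes are covered by unitary monoidal isomorphisms $D^b_{\le y}\to D'^{\,b}_{\le y}$ and $D^b_{>y}\to D'^{\,b}_{>y}$ fixing the vectors supported in rows $y$ and $y+1$.

Consequently, if $\theta_1,\theta_2$ have a seam at $y$ with the same two rows, they can be \emph{pasted}: there is an isomorphism that agrees with $\theta_1$ on the rows $\le y+1$ and with $\theta_2$ on the rows $\ge y$. Its spread is at most the larger of the two spreads.
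\end{lem}

\begin{proof}
Let $(\xi_j)$ be a basis of $D^b_{\le y}$ in row $y$, and let $0\ne\eta\in D^{\bar b}_{>y}$ be supported in row $y+1$. For $p\in D_{\le y}$ we have
$$p(\xi_j\otimes\eta)=\sum_i(\xi_i\otimes\eta)\langle\xi_i,p\xi_j\rangle.$$
Since $\theta$ fixes each $\xi_i\otimes\eta$, it follows that $\theta(p)\xi_j=\sum_i\xi_i\,\theta(\langle\xi_i,p\xi_j\rangle)$. Also $\theta$ fixes inner products of vectors in row $y$. So $\xi p\mapsto\xi\theta(p)$, for $\xi$ in row $y$, is a well defined unitary covering $\theta$. It is natural and monoidal in $b$. The upper half is the same.

The pasted map exists by (C1). By (C2), the algebra of a rectangle crossing the line is generated by its two halves and by operators in the seam, which gives the bound on the spread.
\end{proof}

Since the spread does not grow, we can also paste along infinitely many seams.

\begin{lem}\label{equiv}
Let $D(V),D(V')$ be layered nets with one wall each. Suppose their other rows are regular and agree outside a band.
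\begin{enumerate}
\item If both walls replace that band, an equivalence of wall categories and a shift equivalence from $V$ to $V'$ induce an isomorphism $D(V)\to D(V')$ which is the identity above and below the band.
\item Every isomorphism $D(V)\to D(V')$ which is the identity on an upper and a lower half-plane arises in this way after padding.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Phi$ for the equivalence. Regrouping gives monoidal unitaries $P^Z\to P'^{\,\Phi(Z)}$ for all central $Z$. Taking $Z=a_-\otimes b_+$ and applying (C1) on both sides of the wall proves (1).

For (2), pad both walls to fill a common band with a seam at each edge. The isomorphism restricts to $P\to P'$. By Proposition \ref{rigid}, this restriction is induced by an equivalence $\Phi$ of 2-categories and a shift equivalence. It is covered by the monoidal unitaries $P^{b_\pm}\to P'^{\,\Phi(b_\pm)}$ given by regrouping, and by the unitaries $P^{b_\pm}\to P'^{\,b_\pm}$ of Lemma \ref{paste}. By Proposition \ref{dhr}, these differ by monoidal unitaries $\Phi(b_\pm)\cong b_\pm$. So $\Phi$ is an equivalence of wall categories, and by \eqref{cut} the resulting isomorphism is the given one.
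\end{proof}

\subsection{Existence of walls}

\begin{defn}
Let $\alpha:A(Y)\to A(Y')$ be an isomorphism. For a wall $V$ replacing some band, let $D(V)$ be the layered net with the rows of $Y'$ below the band and the rows of $Y$ above it. We call $V$ a \emph{wall of $\alpha$} if there is an isomorphism $\theta:D(V)\to A(Y')$ which is the identity on a lower half-plane and equals $\alpha$ on an upper half-plane.
\end{defn}

A wall can be blocked by composing consecutive $V_x$, and unblocked by inserting identities. So when working with walls we may assume that $Y$ and $Y'$ are regular.

\begin{thm}\label{exist}
Every isomorphism $\alpha:A(Y)\to A(Y')$ has a wall at every height. The width of the band, the bound of the chain and the spread of $\theta$ do not depend on the height. Moreover, $\theta$ is the identity below the band and equals $\alpha$ above it.
\end{thm}

\begin{proof}
We work at height $0$. Use $\alpha$ to identify the two algebras, so that one algebra carries two nets $A=A(Y)$ and $A'=A(Y')$, which differ by spread $l\ge1$. Put $k=l+2$ and
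$$S=A'_{>-k}\cap A'_{\le k},\qquad P=A_{\le0}\cap A'_{>-k},\qquad Q=A_{>0}\cap A'_{\le k}.$$
Then $S$ is the algebra of a chain in $\cB$ with full objects, and $P,Q$ are commuting subalgebras of $S$. Subscripts on $S,P,Q$ refer to horizontal support in the net $A'$. By (C3), $P$ is the commutant of $A'_{\le-k}$ in $A_{\le0}$. So the partial trace onto $A_{\le0}$ restricts to the trace preserving expectation $E_P:S\to P$, and $E_P(S_{\le x})\subseteq P_{\le x+2l}$.

\medskip\noindent\emph{Step 1: a local factorization.}
By (C2), $A$ has a basis $(w^u_j)$ over $A_{\le0}\otimes A_{>0}$ supported at the sites $(u,0),(u,1)$. Then $w^u_j\in S_{[u-l,u+l]}$, and the number and norms of these elements are bounded. For $s\in S_{\le x}$, expand $s$ in this basis. The coefficients lie in $A_{\le0}\otimes A_{>0}$ and commute with $A'_{\le-k}\subseteq A_{\le0}$ and $A'_{>k}\subseteq A_{>0}$. So they lie in $P\otimes Q$. Keeping track of supports, we get
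\begin{equation}\label{factor}
s=\sum_jw^u_jt_j,\qquad t_j\in\spn P_{\le x'}Q_{\le x'},\qquad\|t_j\|\le C\|s\|,\qquad x'=\max(x,u)+2l.
\end{equation}

\medskip\noindent\emph{Step 2: $P$ is the algebra of a chain.}
Put $N_x=P_{\le x}''$, $V_{xz}={}_{N_x}L^2(N_z)_{N_z}$ and $c=5l+1$. Write $f\prec g$ if $f$ is contained in a finite multiple of $g$. For $a\le x\le z$ we claim:
\begin{enumerate}
\item[(a)] $P_{(x,z]}\subseteq N_x'\cap N_z\subseteq P_{(x-2l,z]}$;
\item[(b)] $V_{az}\otimes\overline V_{xz}\prec V_{ax}$ if $x-a\ge c$;
\item[(c)] $\overline V_{ax}\otimes V_{az}\prec V_{xz}$ if $z-x\ge c$.
\end{enumerate}

For (a), the first inclusion is locality. Let $n\in N_x'\cap N_z$ and $s\in S_{\le x-2l}$. The element $n$ commutes with $P_{\le x}$ and $Q$, so \eqref{factor} gives $[n,s]=\sum_j[n,w^u_j]t_j$ for $u\le x-2l$. As $u\to-\infty$, we have $\|[n,w_j^u]\|_2\to0$. Hence $[n,s]=0$. Lemma \ref{compact} for $S$ gives $n\in S_{(x-2l,z]}$, and $n=E_P(n)\in P$.

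For (b), put $y=x-2l$. Since the $y$th column of $S$ is full, $S_{\le z}=\spn S_{[y,z]}S_{\le y}$. Apply \eqref{factor} to $S_{\le y}$ with $u=y$. Each $p\in P_{\le z}$ becomes a sum $\sum r_ip_i$, where $p_i\in P_{\le x}$ and where $r_i\in S_{\le z}$ commutes with $N_a$. Applying $E_P$ gives $p=\sum E_P(r_i)p_i$. The $E_P(r_i)$ lie in $N_a'\cap N_{z+2l}$, which is finite dimensional by (a). Thus ${}_{N_a}L^2(N_z)_{N_x}\prec{}_{N_a}L^2(N_x)_{N_x}$, which is (b).

For (c), let $E$ be the expectation onto $S_{\le a-2l}''$, and put $\Phi=E_P\circ E$ on $N_x$. Since $E_P(S_{\le a-2l})\subseteq N_a$, we have $\Phi=\Phi\circ E_{N_a}$. By the Pimsner--Popa inequality, $E-\lambda\id$ is completely positive on $S''_{\le a}$ for some $\lambda>0$. So $\Phi-\lambda E_{N_a}$ is completely positive. The bimodule of the map $E_{N_a}:N_x\to N_z$ is $\overline V_{ax}\otimes V_{az}$. It is therefore enough to write $\Phi(n)=\sum g_i^*ng_i$ with finitely many $g_i\in N_{x+c}$.

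Let $W$ be the product of the columns of $S$ in $(a-2l,x]$, and let $T$ be column $x+1$. Since $T$ is full, there are $v_j:\overline W\otimes W\otimes T\to T$ with $\sum v_j^*v_j=1$. Put
$$\kappa_j=\dim(W)^{-1/2}(1_W\otimes v_j)(\coev_W\otimes1_{W\otimes T})\in S_{\le x+1}.$$
The formula for the partial trace gives $E(n)=\sum\kappa_j^*n\kappa_j$ on $S''_{\le x}$. Apply \eqref{factor} with $u=x+l+1$ to write $\kappa_j=\sum_ir_ip_i$, where $p_i\in P_{\le x+3l+1}$ and where $r_i\in S_{\le x+3l+1}$ commutes with $N_x$. Then
$$E_P(\kappa_j^*n\kappa_j)=\sum_{i,i'}p_i^*\,n\,E_P(r_i^*r_{i'})\,p_{i'}.$$
The matrix $(E_P(r_i^*r_{i'}))$ is positive with entries in $N_x'\cap N_{x+c}$. Taking its square root gives the required form, and proves (c).

By (a) the $N_x$ have finite dimensional centers, and by (b) the inclusions have finite index. Let $\gamma$ be any word in the $V_{u-1,u}$ and their duals, running from $x$ to $z$. Choose $a$ far to the left of the whole word. Induction with (b) gives $V_{ax}\otimes\gamma\prec V_{az}$. If $z-x\ge c$, then (c) gives
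$$\gamma\prec\overline V_{ax}\otimes V_{ax}\otimes\gamma\prec V_{xz}.$$
So these bimodules generate a 2-category with finitely many simple 1-morphisms between any two objects, in which $V_{xz}$ is full for $z-x\ge c$. Let $\fF$ be its completion. It is connected, since by (a) a projection central in every $N_x$ is scalar. By (a), the $V_x:=V_{x-1,x}$ have bounded length, and the algebra of the chain $V$ is $P$, up to spread $2l$.

\medskip\noindent\emph{Step 3: the functors $b_\pm$.}
Let $(\xi_i)$ be a basis of $A^b_{\le0}$ at a site of row $0$ of $A$. Let $(\eta_j)$ be a basis of $A'^{\,a}_{>-k}$ at a site of row $-k+1$ of $A'$. The algebras of these two rows lie in $P$. By the choice of $k$, the $\xi_i$ commute with $A'_{\le-k+1}$, and the $\eta_j$ commute with $A_{>-1}$. It follows that
$$K^b_+:=\spn\xi_iP,\qquad K^a_-:=\spn\eta_jP$$
are the vectors of $A^b_{\le0}$ commuting with $A'_{\le-k}$, and the vectors of $A'^{\,a}_{>-k}$ commuting with $A_{>0}$. So they are localizable $P$-bimodules. A product of bases is a basis, so $K_\pm$ are unitary tensor functors. Proposition \ref{dhr} gives functors $b\mapsto b_\pm$ into $\cZ(\fF)$ with $K_\pm^b\cong P^{b_\pm}$.

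Equation \eqref{braid} determines the braiding from localized bases. It holds both in $P$ and in the two rows that carry these bases. Hence $b_+$ is braided on $\cB$, and $b_-$ on $\cB^{\mathrm{rev}}$.

Next, consider the map $\xi_i\eta_j\mapsto\eta_j\xi_i$. By \eqref{braid}, it is $\beta_{b_+,a_-}$ when the $\xi_i$ are far to the left of the $\eta_j$, and $\beta_{a_-,b_+}^{-1}$ when they are far to the right. Moving a basis multiplies it by a matrix with entries in its own row. These entries commute with the other basis and the other row, so the map does not depend on the two sites. Therefore $b_+$ and $a_-$ centralize each other, and for all positions of the bases
\begin{equation}\label{flip}
\beta_{b_+,a_-}(\xi_i\eta_j)=\eta_j\xi_i.
\end{equation}
Thus $V$ is a wall. Let it replace the rows $-k<y\le0$, and put $D=D(V)$.

\medskip\noindent\emph{Step 4: the isomorphism.}
Take the commutant of $A'_{\le-k}$ in the decomposition \eqref{cut} of $A$. This gives
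$$A'_{>-k}=\bigoplus_bK_+^b\otimes A^{\bar b}_{>0}\ \cong\ \bigoplus_bP^{b_+}\otimes A^{\bar b}_{>0}=D_{>-k}.$$
Call this isomorphism $\theta_+:D_{>-k}\to A'_{>-k}$. The $\eta_j$ form a basis of both $D^a_{>-k}$ and $A'^{\,a}_{>-k}$, so $\eta_jd\mapsto\eta_j\theta_+(d)$ is a unitary of right modules. It intertwines the left actions of $P$. The algebra $D_{>-k}$ is generated by $P$ and the elements $\xi_i\otimes h$ with $h\in A^{\bar b}_{>0}$. These elements commute with the $\eta_j$ on both sides: in $D$ by \eqref{flip}, and in $A'$ because they lie in $A_{>-1}$. So the unitary covers $\theta_+$, and it is natural and monoidal in $a$. By (C1), $\theta_+$ and the identity of $A'_{\le-k}$ extend to $\theta:D\to A'$.

The identifications of $P$ and of $K^b_\pm$ change horizontal supports by a bounded amount, since these supports are detected by commutation. Applying \eqref{cut} to rectangles shows that $\theta$ and $\theta^{-1}$ have bounded spread.
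\end{proof}

\section{Index for QCA in two dimensions}

Let $\fF$ be a wall category. Let $K_0\fF$ be the additive category with the objects of $\fF$ and with morphism groups $K_0(\fF(M,N))$. Here we compose from right to left, so $[f\otimes g]=[g][f]$. The central objects $b_\pm$ act by natural endomorphisms. Let $\cK(\fF)$ be the category of ind-objects (formal filtered colimits) of $K_0\fF$ on which $X_+$ and $X_-$ act invertibly. Each $M$ has a localization $\hat M\in\cK(\fF)$, and
$$\Hom(\hat M,\hat N)=K_0(\fF(M,N))[X_+^{-1},X_-^{-1}].$$
We put $\bR:=\hat\star\in\cK(\fB)$, so that $\End(\bR)=R$.

The product $\odot$ extends to $\cK(\fF)\times\cK(\fF')\to\cK(\fF\odot\fF')$. Consider \emph{pairs} $(\fF,L)$ with $L\in\cK(\fF)$, up to equivalence of wall categories and isomorphism of $L$. They form a monoid with unit $(\fB,\bR)$.

\begin{defn}
For a wall $V$, let $\hat V$ be the sequence of objects $\hat M_x$ and morphisms $[V_{xz}]$, and let $L(V)$ be its colimit. The \emph{index} of an isomorphism $\alpha:A(Y)\to A(Y')$ is
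$$\ind(\alpha):=(\fF,L(V)),$$
where $V$ is a wall of $\alpha$ in the wall category $\fF$.
\end{defn}

\begin{prop}\label{hom-prop}
$\ind(\alpha)$ does not depend on the wall. Moreover, $\ind(\id)=1$ and $\ind(\alpha\circ\gamma)=\ind(\alpha)\ind(\gamma)$.
\end{prop}

\begin{proof}
Padding multiplies the morphisms of $\hat V$ by central automorphisms, so it gives an isomorphic sequence. Shift equivalent chains have isomorphic colimits. If $\theta,\theta'$ belong to two walls of $\alpha$, then Lemma \ref{equiv} applies to $\theta'^{-1}\theta$. So the index is well defined. A regular row is a wall of the identity, and its sequence consists of automorphisms of $\bR$.

Let $(V,\theta)$ be a wall of $\alpha$, and let $(V',\theta')$ be a wall of $\gamma$ a few rows higher, both as in Theorem \ref{exist}. Along a seam between the bands, paste the identity of $D(V)$ below with $\theta'$ above. This gives the first arrow in
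\begin{equation}\label{compose}
D(V,V')\longrightarrow D(V)\xrightarrow{\ \theta\ }A(Y'),
\end{equation}
where $D(V,V')$ has both walls. The composite is the identity far below and $\alpha\gamma$ far above. The category $\fF\odot\fF'$ is connected, since otherwise $D(V,V')\cong A(Y')$ would have a nontrivial center. So after absorbing the intermediate rows into $V$, the chain $V\odot V'$ is a wall of $\alpha\gamma$.

The sequence $\hat V\odot\hat V'$ is obtained from the sequence of $V\odot V'$ by inverting its endomorphism $\mu:=X_+\odot1$. Each $V_x$ now has $X_+$ as a factor, so $\mu$ is already invertible on the colimit. Hence $L(V\odot V')\cong L(V)\odot L(V')$.
\end{proof}

In particular $\ind(\alpha)$ is invertible. We next show that the colimit is reached after a bounded number of steps. Call a sequence $(T_x,t_{xz})$ \emph{$c$-split} if there are morphisms $i_x:L\to T_x$ and $p_x:T_x\to L$ with
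$$t_{xz}i_x=i_z,\qquad p_zt_{xz}=p_x,\qquad p_xi_x=1,\qquad t_{xz}=i_zp_x\ \text{ for }z-x\ge c.$$
Then $L$ is the colimit. A retract of a $c$-split sequence is $c$-split.

\begin{prop}\label{split}
For the walls $V$ of $\alpha$ given by Theorem \ref{exist}, the sequence $\hat V$ is $c$-split, with $c$ independent of the height.
\end{prop}

\begin{proof}
Choose a wall $V'$ of $\alpha^{-1}$ a few rows above $V$, and a wall $V''$ of $\alpha$ a few rows above $V'$. Absorb the intermediate rows. Then $V\odot V'$ is a wall of the identity. By Lemma \ref{equiv}, after padding it is shift equivalent with bounded lag to a chain whose sequence consists of automorphisms of $\bR$. So its sequence is $c$-split. Since $\mu$ is invertible on the colimit, $\hat V\odot\hat V'$ is $c$-split as well, say by $(i_x,p_x)$. In the same way $\hat V'\odot\hat V''$ is $c$-split by some $(j_x,q_x)$, with colimit the unit pair. Thus $\hat V$ is a retract of $T=\hat V\odot\hat V'\odot\hat V''$, and it suffices to split $T$.

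For $y\le x$, define a backward morphism $s_{xy}:T_x\to T_y$ by
$$s_{xy}=(i_yp_x\odot1)\,(1\odot[V'_{yx}]\odot1)\,(1\odot j_yq_x).$$
Substituting the splitting relations gives
$$t_{yz}s_{xy}=t_{xz}\quad(z\ge x+c),\qquad s_{xy}t_{ax}=t_{ay}\quad(a\le y-c).$$
For $a\le x-c$ and $z\ge x+c$, put
$$e_x:=s_{zx}t_{az}s_{xa}=t_{ax}s_{xa}=s_{zx}t_{xz}.$$
The last two expressions show that $e_x$ is independent of $a$ and $z$, and that
$$e_x^2=e_x,\qquad e_xt_{ax}=t_{ax},\qquad t_{xz}e_x=t_{xz}.$$
Let $x\le x'$, and take $a\le x-c$ and $z\ge x'+c$. Both $t_{xx'}e_x=t_{ax'}s_{xa}$ and $e_{x'}t_{xx'}=s_{zx'}t_{xz}$ equal $e_{x'}t_{xx'}e_x$. So $t_{xx'}$ maps the image of $e_x$ to the image of $e_{x'}$. This map is invertible, because $e_{x'}=t_{xx'}(t_{ax}s_{x'a})$ and $e_x=(s_{zx}t_{x'z})t_{xx'}$. Identifying all these images gives the splitting.
\end{proof}

\begin{prop}\label{stacks-trivial}
Every stack has trivial index.
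\end{prop}

\begin{proof}
If $\alpha$ has a horizontal seam, paste the identity below it with $\alpha$ above it. This exhibits a regular row as a wall of $\alpha$.

If $\alpha$ has a vertical seam, pasting writes it as a composition of two isomorphisms, one equal to the identity on a left half-plane and the other on a right half-plane. So suppose $\alpha$ is the identity on a left half-plane. In the proof of Theorem \ref{exist}, for $x$ far to the left, the algebras $N_x$ and the localized bases are those of an ordinary band. These determine $\fF$ and $b_\pm$. So $\fF\simeq\fB$, and far to the left $\hat V$ consists of automorphisms of $\bR$. Since $\hat V$ is split, $L(V)\cong\bR$. For a right half-plane, use the mirror image of the construction.
\end{proof}

We now describe the range of the index.

\begin{lem}\label{invertible}
If $(\fF,L)$ is invertible, then $\fF$ is connected, $L$ is a summand of some $\hat M$, and $b\mapsto b_+$ gives an isomorphism $R\cong\End(L)$.
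\end{lem}

\begin{proof}
Let $(\fF',L')$ be the inverse. Since $\fF'\odot\fF\simeq\fB$ is connected, so is $\fF$. The functor $L'\odot-$ is an equivalence $\cK(\fF)\to\cK(\fB)$ that sends $L$ to $\bR$ and commutes with $b_+$. This identifies $\End(L)$. It also shows that $\Hom(L,-)$ commutes with filtered colimits. As $L$ is a filtered colimit of objects $\hat M$, its identity factors through one of them.
\end{proof}

So in an invertible pair, $L$ is a finitely generated projective module over the localized fusion ring $K_0(\fF(G,G))[X_\pm^{-1}]$, where $G$ is the sum of the simple objects of $\fF$.

Let $d$ be the \emph{dimension functor}. It sends an object with $n$ simple summands to $\RR^n$, and a 1-morphism to the matrix of quantum dimensions of its components. It extends to $\cK(\fF)$.

\begin{defn}\label{pic}
$\Pic(\cB,X)$ is the set of classes of invertible pairs $(\fF,L)$ such that the pair and its inverse both satisfy:
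\begin{enumerate}
\item $d(L)\ne0$;
\item $X_+^m=X_-^m$ on $L$ for some $m\ge1$.
\end{enumerate}
\end{defn}

This set does not change when $X$ is replaced by a tensor power. From now on, $A=A(\cB,X)$ is blocked so that $X$ is full.

\begin{prop}\label{range}
If $\alpha\in\QCA(A)$, then $\ind(\alpha)\in\Pic(\cB,X)$.
\end{prop}

\begin{proof}
It suffices to check the two conditions for $\ind(\alpha)=(\fF,L)$, since they then hold for $\ind(\alpha^{-1})$ too. The nonzero matrix $d[V_{0,c}]$ factors through $d(L)$, which gives (1).

For (2), regard the walls at all heights as $c$-split chains in $\fF$ with colimit $L$. Only finitely many morphisms $[V_{jc,(j+1)c}]$ occur. For each of them fix a factorization $i_{j+1}p_j$, where $p_j$ is a split epimorphism onto $L$ and $i_{j+1}$ is a split monomorphism. Such factorizations are unique up to automorphisms of $L$. So the elements $u_j:=p_ji_j$ are units, and they lie in a finite subset of $R^\times$ that is independent of the height. We have
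$$[V_{0,Nc}]=i_N\,u_{N-1}\cdots u_1\,p_0.$$

Let $V,V'$ be the walls at heights $0$ and $h>0$. By Lemma \ref{equiv} they are shift equivalent after padding, where $V$ receives $h$ more rows on top and $V'$ receives $h$ more rows underneath. Compare the two composites from $0$ to $Nc$. As $N$ varies, the unit
$$(X_+X_-^{-1})^{hcN}\prod_{j=1}^Nu_j\,u_j'^{\,-1}\in R^\times$$
stays in a finite set, since the shift equivalence contributes only at the two ends. For any homomorphism $\nu:R^\times\to\RR$, dividing by $N$ gives $hc\,|\nu(X_+X_-^{-1})|\le2\max|\nu(u)|$, where $u$ ranges over the finite set of the previous paragraph. Letting $h\to\infty$ gives $\nu(X_+X_-^{-1})=0$. So $X_+X_-^{-1}$ has finite order.
\end{proof}

\section{Index as an isomorphism}

The following lemma turns identities in K-theory into shift equivalences.

\begin{lem}\label{untwist}
Let $V$ be a chain in $\fB$ with even bound $c$. Suppose $[V_{jc,(j+1)c}]=i_{j+1}p_j$ in $\cK(\fB)$, where $p_j:\hat M_{jc}\to\bR$ and $i_{j+1}:\bR\to\hat M_{(j+1)c}$ range over a finite set. Then for large $k$, depending only on this set, the padded chain $V_x\otimes(X_+\otimes X_-)^{\otimes k}$ is shift equivalent with lag $c$ to a chain of objects of $\cB$. The latter has one object $Y_j$ in every $c$ sites and $\one$ elsewhere, and $[Y_j]=\pm X^{2kc}p_ji_j$.
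\end{lem}

\begin{proof}
The matrix $d(i_{j+1})d(p_j)$ has strictly positive entries. After changing both signs if necessary, the two vectors are strictly positive. Since $X$ is full, it acts by a strictly positive matrix on $K_0$ of each indecomposable $\cB$-module category. By the Perron--Frobenius theorem, $X^{kc}p_j$ and $X^{kc}i_{j+1}$ are the classes of full 1-morphisms $U_j$ and $W_j$ for large $k$.

Now $U_j\otimes W_j$ and the padded $V_{jc,(j+1)c}$ have the same class after localization. The kernel of the localization of a finitely generated abelian group is killed by a fixed power of $X_+X_-$. After increasing $k$, the two classes agree in $K_0$, and so the 1-morphisms are unitarily isomorphic. Put $Y_j=W_{j-1}\otimes U_j$.
\end{proof}

\begin{thm}\label{kernel}
If $\alpha\in\QCA(A)$ has trivial index, then it is a composition of two horizontal stacks.
\end{thm}

\begin{proof}
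At every height, $\alpha$ and $\alpha^{-1}$ have walls which are $c$-split chains in $\fB$ with colimit $\bR$. Fix finitely many factorizations as in the proof of Proposition \ref{range}, so that each $p_ji_j$ is a unit. By Lemmas \ref{untwist} and \ref{equiv}, we can replace these walls by rows of objects of $\cB$. The objects come from a finite set, their classes are units of $R$, and all bounds are independent of the height.

Let $h$ be large. Take such a wall $(V^n,\theta_n)$ of $\alpha$ at height $2nh$, and such a wall $(V'^n,\theta'_n)$ of $\alpha^{-1}$ at height $(2n+1)h$. Inserting all of them into the constant array gives an array $Y$.

The construction \eqref{compose} gives isomorphisms $D(V^n,V'^n)\to A$ which are the identity at a bounded distance above and below the two walls. Paste them along the midlines between $V'^n$ and $V^{n+1}$ to get a horizontal stack $\Phi:A(Y)\to A$. In the same way, the pairs $(V'^n,V^{n+1})$ give a horizontal stack $\Psi:A(Y)\to A$.

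Consider the bands between consecutive midlines, each enlarged by one row on either side. On the band containing $V^n$ we have $\Phi=\theta_n$ and $\Psi=\alpha^{-1}\theta_n$. On the band containing $V'^n$ we have $\Phi=\alpha\theta_n'$ and $\Psi=\theta_n'$. These bands generate $A(Y)$ by (C2). Hence $\alpha=\Phi\Psi^{-1}$.
\end{proof}

To prove surjectivity, we first represent a pair by a constant chain.

\begin{lem}\label{positive}
Let $(\fF,L)$ be invertible with $d(L)\ne0$. Then $L$ is the image of an idempotent $e$ on some $\hat M$ such that, for all large $n$, $(X_+X_-)^ne$ is the class of a full 1-morphism.
\end{lem}

\begin{proof}
By Lemma \ref{invertible}, $L$ is the image of an idempotent $e$ on some $\hat M$. We may assume that $M$ has $r\ge2$ simple summands. The algebra $\Gamma=K_0(\fF(M,M))\otimes\RR$ is semisimple, and its localization is a direct summand, so we may regard $e$ as an element of $\Gamma$.

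By the Perron--Frobenius theorem in $K_0(\cB)$, the powers of $X_+X_-/\dim(X)^2$ converge to a central idempotent $\pi$ with $b_+\pi=\dim(b)\pi$. Since $\End(L)$ is generated by the $b_+$ and $X_+^{-1}$, the algebra $\pi e\Gamma e$ is spanned by $\pi e$. Let $\pi_0\le\pi$ be the central idempotent corresponding to the surjection $d:\Gamma\to M_r(\RR)$. Then $\pi_0e\ne0$. Hence $\pi e=\pi_0e$, and $d(e)$ has rank one.

The elementary matrices in $\End(\hat M)$ generate a group whose image under $d$ is dense in $SL_r(\RR)$, because $\dim(X)>1$. The group $SL_r(\RR)$ acts transitively on rank one idempotents. After conjugating $e$, we may therefore assume that all entries of $d(e)$ are positive.

In $\pi_0e$, the coefficient of a simple 1-morphism $s$ is a positive multiple of $\dim(s)$ times the corresponding entry of $d(e)$. So $(X_+X_-)^ne/\dim(X)^{2n}$ converges to a vector with positive coefficients. The same holds for any lift of a multiple $(X_+X_-)^{n_0}e$ to $K_0(\fF(M,M))$, which proves the lemma.
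\end{proof}

\begin{thm}\label{onto}
Every element of $\Pic(\cB,X)$ is the index of a periodic QCA on $A$.
\end{thm}

\begin{proof}
Let $(\fF,L)$ be the element and $(\fF',L')$ its inverse, and let $m$ be as in Definition \ref{pic} for both. By Lemma \ref{positive}, for a large multiple $n$ of $m$ there are constant chains $V,V'$ with classes $(X_+X_-)^ne$ and $(X_+X_-)^ne'$, and with $X_+$ as a factor. Their colimits are $L$ and $L'$.

Identify $\fF\odot\fF'$ with $\fB$ so that $L\odot L'\cong\bR$. Put $N=M\odot M'$ and $t=[V\odot V']\in\End(\hat N)$. The colimit along $t$ is $\bR$. Let $p:\hat N\to\bR$ be the canonical map. By condition (2),
$$pt=X^{4n}p,\qquad p\mu^m=X^mp.$$
The identity of $\bR$ factors through a finite stage of the colimit, so $p$ has a right inverse $i$. The maps $ip$ and $1_{\hat N}$ agree in the colimit, so $t^c=(t^ci)p$ for some large even $c$.

Let $V$ and $V'$ each replace a band of $2n$ rows, and put $h$ rows of $X$ between them, with $m\mid h$. The combined wall replaces $4n+h$ rows and has class $t\mu^h$. We have
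$$(t\mu^h)^c=(t^ci)(X^{hc}p),\qquad(X^{hc}p)(t^ci)=X^{(4n+h)c}.$$
By Lemma \ref{untwist}, after padding with $k$ rows on each side, this wall is shift equivalent to the ordinary band of $4n+h+2k$ rows. Here $k$ can be chosen independently of $h$: the extra factor $X^{hc}$ preserves positivity, and the groups being localized do not depend on $h$. So we may take $h\ge2k+2$. Lemma \ref{equiv} gives an isomorphism $D(V,V')\to A$ which is the identity outside the padded band. The same argument applies to $D(V',V)$, and we choose $k$ and $h$ to work for both.

Let $D$ be the layered net with infinitely many walls $\dots,V,V',V,V',\dots$, separated by $h$ rows of $X$. Pasting the isomorphisms for the pairs $(V,V')$ gives $\Phi:D\to A$. Pasting those for the pairs $(V',V)$ gives $\Psi:D\to A$. Then $\alpha=\Phi\Psi^{-1}$ is a periodic QCA.

Fix one copy of $V$, and let $D^\uparrow$ be obtained from $D$ by replacing all lower walls by ordinary rows. The map $\Phi$ has a seam just below this copy, and $\Psi$ has a seam just above it. Pasting the identity below these seams gives $\Phi^\uparrow:D^\uparrow\to A$ and $\Psi^\uparrow:D^\uparrow\to D(V)$. The isomorphism $\Phi^\uparrow(\Psi^\uparrow)^{-1}$ is the identity far below and $\alpha$ far above. So $V$ is a wall of $\alpha$, and $\ind(\alpha)=(\fF,L)$.
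\end{proof}

\section{Finiteness and ideal class groups}

\begin{lem}\label{dimension}
If $\fF$ is an invertible wall category, then the functors $b\mapsto b_\pm$ are fully faithful and $\dim\cZ(\fF)=(\dim\cB)^2$.
\end{lem}

\begin{proof}
Let $\fF'$ be the inverse. Morphisms $a_-\to b_-$ in $\cZ(\fF)$ inject into those in $\cZ(\fF\odot\fF')\simeq\cZ(\cB)$. So $b\mapsto b_-$ is fully faithful, and similarly for $b_+$. By M\"uger's formula \cite{Mug}, $\dim\cZ(\fF)$ is $\dim\cB$ times the dimension of the centralizer of $\cB_+$. This centralizer contains $\cB_-$, so $\dim\cZ(\fF)\ge(\dim\cB)^2$. The same holds for $\fF'$.

The Q-system $\mathsf A$ is connected and has dimension $\dim\cB$. The center of $\fF\odot\fF'$ is the category of local $\mathsf A$-modules \cite{Scha}, whose dimension is the ambient dimension divided by $\dim(\mathsf A)^2$ \cite{DMNO}. Hence $\dim\cZ(\fF)\dim\cZ(\fF')=(\dim\cB)^4$, and both inequalities are equalities.
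\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{hom-prop} and \ref{range} and Theorem \ref{onto}, $\ind$ is a homomorphism with image $\Pic(\cB,X)$, which is therefore a group. By Proposition \ref{stacks-trivial} and Theorem \ref{kernel}, its kernel is $\QCA_1(A)$. It remains to prove finiteness.

By Lemma \ref{dimension}, an invertible wall category comes from a unitary fusion category of dimension $\dim\cB$. This bounds the rank and the fusion coefficients. By Ocneanu rigidity for fusion categories and tensor functors \cite{ENO05}, and uniqueness of unitary structures \cite{Reu}, there are finitely many invertible wall categories.

Fix one, and let $\Gamma=K_0(\fF(G,G))$, where $G$ is the sum of the simple objects. This is an order in a semisimple $\QQ$-algebra. By Lemma \ref{invertible}, an invertible $L$ is a finitely generated projective $\Gamma[X_\pm^{-1}]$-module, so it is the localization of a $\Gamma$-lattice. Since $\End(L)$ is commutative, $L\otimes\QQ$ is multiplicity free, and the rank of the lattice is bounded. By the Jordan--Zassenhaus theorem there are finitely many such lattices.
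\end{proof}

As in \cite{JL}, call $\cB$ \emph{torsion-free} if its only indecomposable module category is $\cB$ itself.

\begin{thm}\label{modular}
Let $\cB$ be modular and torsion-free. Then $\Pic(\cB,X)$ is the Picard group of the commutative ring $R$. If moreover $\cB$ has no nontrivial invertible objects, then every QCA with trivial index is a composition of two stacks of generalized translations.
\end{thm}

\begin{proof}
Let $\fF$ be an invertible wall category. Since $\cB$ is modular, Lemma \ref{dimension} and \cite{Mug} show that $b_\pm$ give a braided equivalence $\cZ(\cB)\simeq\cB\boxtimes\cB^{\mathrm{rev}}\simeq\cZ(\fF)$. Every braided equivalence of centers is induced by a Morita equivalence, unique up to isomorphism \cite{ENO10,ENO11}. It is unitary here, since it is constructed from Lagrangian Q-systems. So $\fF\simeq\fB$ as a wall category, and the 2-functor underlying any autoequivalence of the wall category $\fB$ is isomorphic to the identity.

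Since $\cB$ is torsion-free, every $\hat M$ is a sum of copies of $\bR$. The summands of these objects are the finitely generated projective $R$-modules, and $\odot$ is $\otimes_R$. Thus invertible pairs are invertible $R$-modules. For these $d(L)=L\otimes_R\RR\ne0$ and $X_+=X_-$, so they all lie in $\Pic(\cB,X)$.

For the last claim, take a horizontal stack and paste the identity outside two nearby seams. By Lemma \ref{equiv}, the result is induced by an autoequivalence of the wall category $\fB$ and a shift equivalence. We may take the underlying 2-functor to be the identity. The rest of the autoequivalence is a pair of monoidal automorphisms of $\id_\cB$. For a modular category these correspond to invertible objects, so they are trivial. A shift equivalence between chains of objects of $\cB$ is a generalized translation as in Example \ref{transl}. Now apply Theorem \ref{kernel}.
\end{proof}

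\begin{proof}[Proof of Theorem \ref{class}]
Let $\cB=PSU(2)_{p-2}$. Since the level is odd, $\cB$ is modular, has no nontrivial invertible objects, and $SU(2)_{p-2}\simeq\cB\boxtimes\mathcal S$ with $\mathcal S$ pointed of rank two. The indecomposable module categories of $SU(2)_{p-2}$ correspond to the simply laced Dynkin diagrams with Coxeter number $p$ \cite{Ost}. As $p$ is odd, only the regular one occurs. If $\mathcal M$ is an indecomposable $\cB$-module category, then $\mathcal M\boxtimes\mathcal S$ is therefore regular. Restricting to $\cB$ gives $\mathcal M\oplus\mathcal M\simeq\cB\oplus\cB$. So $\cB$ is torsion-free.

Let $\zeta=e^{2\pi i/p}$. The simple objects of $\cB$ have dimensions
$$\frac{\sin((2j+1)\pi/p)}{\sin(\pi/p)}=1+\sum_{i=1}^j(\zeta^i+\zeta^{-i}),\qquad0\le j\le\frac{p-3}{2}.$$
These numbers are cyclotomic units, and they form a $\ZZ$-basis of $\ZZ[\zeta+\zeta^{-1}]$. A nontrivial simple $X$ is strongly tensor generating, because $X\otimes X$ contains the spins $0$ and $1$. Thus $R=K_0(\cB)\cong\ZZ[\zeta+\zeta^{-1}]$ is the ring of integers of $\QQ(\cos\frac{2\pi}{p})$, and Theorem \ref{modular} applies. The class number is $1$ for $p\le151$ (see \cite{Mil}), and it is even for $p=163$ (see \cite{Scho}).
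\end{proof}

\begin{ex}(Qudits.)
For $\cB=\mathbf{Hilb}$ and $X=\mathbb C^q$, we have $R=\ZZ[1/q]$, whose Picard group is trivial. Theorem \ref{modular} recovers the triviality of QCA on a plane of qudits \cite{FH}.
\end{ex}

\begin{ex}(Fermions.)
Let $\cB$ be the category of super Hilbert spaces and $X=\one\oplus f$. Then $A$ is the even algebra of lattice fermions. By Lemma \ref{dimension}, an invertible wall category comes from a fusion category of dimension $2$ whose center contains a fermion. This forces the center to be the toric code, and $f_\pm$ to be its unique fermion. So the wall category is $\fB$. It has two simple objects, joined by a 1-morphism $u$ with $u\otimes\bar u\cong X_+$ and $\bar u\otimes u\cong X_+$. Both objects therefore localize to $\bR$. Since $R=\ZZ[1/2]$, the group $\Pic(\cB,X)$ is trivial. This is the counterpart of \cite{KLH} for the even algebra.
\end{ex}

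\section{Toward finer and more robust invariants}

Theorem \ref{main} classifies QCA modulo stacks. It does not describe $\QCA_1(A)$ modulo circuits, a group that records flows along lines in the plane. It also keeps the ring $R$ fixed. In the setting of Theorem \ref{class}, adding a $q$-level ancilla at each site replaces $R$ by $R[1/q]$. By Theorem \ref{modular}, this divides the class group by the classes of the primes above $q$. So the arithmetic part of the index measures which ancillas are needed to take a QCA apart into stacks.

Finally, Step 2 of Theorem \ref{exist} uses strict locality to obtain a tower of finite index inclusions. This leaves the following problem open.

\begin{quest}
Does $\ind$ extend to automorphisms with rapidly decaying tails? In particular, can a QCA with a nontrivial ideal class be obtained from stacks and finite time evolution under a local Hamiltonian?
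\end{quest}

\end{document}
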